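# The query complexity of noise-free Bayesian optimization with Brownian and Matérn priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many exact function evaluations are needed to maximize a random function. A function $f$ on $[0,1]^d$ is drawn once from a Gaussian prior of smoothness $\nu>0$, such as Brownian motion ($\nu=1/2$, $d=1$) or a Matérn process. An algorithm queries $f$ at adaptively chosen points and outputs a point $\hat x$, and its *regret* is $\max f-f(\hat x)$. The best possible rate was open even for Brownian motion.

We show that for every $\nu$ and $d$, the optimal expected regret after $n$ queries is $\exp(-\Theta(n^{2\nu/(2\nu+d)}))$. For $\nu\ne2$, we also determine the number of queries needed for regret $\varepsilon$ with failure probability $\delta\geq\varepsilon$. For a small constant $\delta$, it is $\Theta(\log\frac1\varepsilon\,(\log\log\frac1\varepsilon)^{d/(2\nu)})$ when $\nu<2$, and only $\Theta(\log\log\frac1\varepsilon)$ when $\nu>2$.

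## 1. Introduction

When each evaluation of an objective requires a long simulation, the evaluation points must be chosen with care. Bayesian optimization treats the objective as a sample from a Gaussian process and uses the posterior to choose the next point. Kushner [14] proposed this approach in 1964, with Brownian motion as the prior. Today the Matérn processes are a standard choice [19].

Two basic questions about this model are the following:

(i) how fast can the expected regret decrease with the number of queries?

(ii) how many queries are needed to reach a given regret with a given probability?

Question (i) has been studied most for Brownian motion, beginning with Ritter [17]. There, the best known bounds on the number of queries needed for expected regret $\varepsilon$ are $\Omega(\log\frac1\varepsilon\log\log\frac1\varepsilon)$ [5] and $O(\log^2\frac1\varepsilon)$, the latter for the expected number of queries [11]. We know of no matching bounds for any Matérn prior.

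Our approach comes from a different problem. Lecomte, Ódor and Thiran [15] locate the source of a diffusion on an $n$-node path with Gaussian delays of constant variance, using $\Theta(\log\log n)$ adaptive queries. Their key observation is that the noise in an answer is a power of the distance to the target. An algorithm can therefore refine its estimate repeatedly, each time with less noise. Conversely, as long as all queries are far from the target, the posterior stays diluted, and the next query cannot come much closer.

In this paper, we apply this principle to the maximizer of $f$. The uncertainty about $f$ in a queried cube of side $h$ is about $h^\nu$, which plays the role of the noise. Two new difficulties arise. The candidates for the maximizer need not form a single interval, and their number must be controlled with exponentially high probability. Also, most of our priors have no Markov property, so the posterior depends on more than the nearest answers. We handle both difficulties by adding small bumps to $f$ and counting the ways in which the resulting function could have been produced.

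We answer (i) for every smoothness and dimension, and (ii) for every smoothness except $\nu=2$. For Brownian motion, the optimal expected regret is $e^{-\Theta(\sqrt n)}$.

### 1.1 Related Work in Information-Based Complexity

Ritter [17] showed that the best non-adaptive algorithms for Brownian motion have error $\Theta(n^{-1/2})$. Calvin showed that adaptivity helps [4], and later gave an algorithm with error $e^{-c\sqrt n}$ in probability [6]. He also proved the lower bound quoted above [5]. Calvin, Hefter and Herzwurm [7] obtained expected error $O(n^{-r})$ for every $r$, and noted that they knew of no algorithm matching the lower bound. Our results show that Calvin's bound is tight for constant failure probability, but not for the expected error.

### 1.2 Related Work in Machine Learning

The closest work is that of Grill, Valko and Munos [11]. They reach regret $\varepsilon$ on Brownian motion with probability $1-\varepsilon$, using $O(\log^2\frac1\varepsilon)$ queries in expectation. Their analysis counts near-optimal intervals, following Munos [16]. We prove that their bound is optimal, and that it can be achieved with a fixed budget.

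For priors with Hölder covariance, Grünewälder et al. [12] give polynomial bounds on the expected regret. For sufficiently smooth priors and a non-degenerate maximum, de Freitas, Smola and Zoghi [9] obtain regret $\exp(-\Omega(n/(\log n)^{d/4}))$ with fixed confidence by branch and bound. For $\nu>2$, we improve this to a doubly exponential rate. Our first algorithm is of the same type as those in [9, 11], with posterior confidence bounds as in [20]; what is new is its analysis.

Two neighboring problems have only polynomial rates. One is optimization in the worst case over a ball of the reproducing kernel Hilbert space, where the rate is $\Theta(n^{-\nu/d})$ [3]. The other is optimization of Brownian motion from noisy evaluations [21].

## 2. The model

Let $X=[0,1]^d$, fix $\nu>0$, and put $s=\nu+d/2$. The unknown $f$ is a centered Gaussian process on $X$ with continuous paths. We write $(H,\|\cdot\|)$ for its Cameron–Martin space, that is, the reproducing kernel Hilbert space of its covariance. Our only assumption is that

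> $H$ is the Sobolev space $H^s(X)$, with an equivalent norm.

This holds for the Matérn process of smoothness $\nu$, whose spectral density is comparable to $(1+|\omega|^2)^{-s}$ [22]. It also holds for Brownian motion plus an independent $\mathcal N(0,1)$ constant, where $\|v\|^2=v(0)^2+\int (v')^2$. The constant can be simulated, or removed by one query at $0$, so all results apply to standard Brownian motion.

An algorithm knows the prior. It chooses points $q_1,q_2,\ldots$, receives each answer $f(q_t)$ before choosing the next point, and outputs $\hat x\in X$. It may be randomized, and we count only its queries. Its regret is $M-f(\hat x)$, where $M=\max_X f$. We call it *$(\varepsilon,\delta)$-correct* if the regret exceeds $\varepsilon$ with probability at most $\delta$. Unless stated otherwise, query bounds hold on every run.

Throughout, $0<\varepsilon\le\delta\le\delta_0$, and
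$$\ell=\ln(1/\varepsilon),\qquad \beta=\frac{d}{2\nu}.$$
The constant $\delta_0>0$ is sufficiently small. It depends only on the prior, as do the constants $c,C$ and those hidden in asymptotic notation. Unnumbered constants may change from line to line.

## 3. Results and Discussion

### 3.1 Rough Priors

For $\nu<2$ the following two bounds match.

**Theorem 1.** *For every $\nu>0$, there is a deterministic $(\varepsilon,\delta)$-correct algorithm that asks $O(\ell\log^\beta(\ell/\delta))$ queries.*

**Theorem 2.** *If $\nu<2$, every $(\varepsilon,\delta)$-correct algorithm asks $\Omega(\ell\log^\beta(\ell/\delta))$ queries, even in expectation.*

The two factors have a simple meaning. There are $\Theta(\ell)$ relevant scales. At distance $h$ from its maximizer, $f$ is typically about $h^\nu$ below $M$. After $m$ queries at that scale, a gap of width about $hm^{-1/d}$ remains, and it hides a higher peak with probability $\exp(-\Theta(m^{1/\beta}))$. This probability has to be about $\delta/\ell$.

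### 3.2 Smooth Priors

For $\nu>2$, accuracy becomes much cheaper than confidence.

**Theorem 3.** *If $\nu>2$, there is a deterministic $(\varepsilon,\delta)$-correct algorithm that asks $O(\log^{1+\beta}(1/\delta)+\log\ell)$ queries.*

**Theorem 4.** *For every $\nu>0$, every $(\varepsilon,\delta)$-correct algorithm needs a budget of $\Omega(\log^{1+\beta}(1/\delta))$ queries. If $\nu>2$, it needs $\Omega(\log^{1+\beta}(1/\delta)+\log\ell)$.*

A smooth function typically falls off quadratically from its maximum. An uncertainty of $h^\nu$ in its values thus means an uncertainty of $h^{\nu/2}$ in the position of the maximizer. When $\nu>2$, the recursion $h\mapsto h^{\nu/2}$ takes doubly logarithmically many steps, like the square-root recursion of [15]. However, with probability $e^{-O(K)}$ the peak is as flat as $h^\nu$ over $K$ scales, and these rare functions are as hard as rough ones.

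### 3.3 Expected Regret

Let $r_n$ be the infimum of the expected regret over all algorithms with $n$ queries. The rare flat functions dominate the expectation, so one formula covers every smoothness, including $\nu=2$.

**Theorem 5.** *For every $\nu>0$ and $d\ge1$, as $n\to\infty$,*
$$r_n=\exp\left(-\Theta\left(n^{2\nu/(2\nu+d)}\right)\right).$$

*Proof.* Take $\delta=\varepsilon$. The algorithm of Theorem 1 asks at most $C\ell^{1+\beta}$ queries. By Cauchy–Schwarz, its expected regret is at most $\varepsilon+2(\varepsilon\,\mathrm E\sup f^2)^{1/2}=O(\sqrt\varepsilon)$. By Theorem 4, an algorithm with fewer than $c\ell^{1+\beta}$ queries has regret above $\varepsilon$ with probability above $\varepsilon$, so its expected regret is at least $\varepsilon^2$. Finally, $1/(1+\beta)=2\nu/(2\nu+d)$. ∎

## 4. Preliminaries

We use the following standard facts about Gaussian processes; see [1, 2], and [18] for (e).

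**Fact 1.**

(a) If $\mathcal L$ is a finite linear combination of point evaluations, the standard deviation of $\mathcal L(f)$ is $\sup\{\mathcal L(v):\|v\|\le1\}$.

(b) (Cameron–Martin.) There are variables $W(v)\sim\mathcal N(0,\|v\|^2)$, linear in $v\in H$, such that for every measurable set $E$ of functions,
$$\Pr[f\in E+v]=\mathrm E\left[\mathbf 1_{f\in E}\,e^{-W(v)-\|v\|^2/2}\right].$$
If $E=-E$, this is at least $e^{-\|v\|^2/2}\Pr[f\in E]$.

(c) (Borell–TIS.) If $N$ is a continuous seminorm on $C(X)$ with $N(v)\le\sigma\|v\|$ on $H$, then $\Pr[N(f)>\mathrm EN(f)+u]\le e^{-u^2/(2\sigma^2)}$ for $u>0$.

(d) (Dudley.) Let $R$ be a continuous centered Gaussian process on a set of bounded diameter in a fixed Euclidean space. If $R(y)$ has standard deviation $O(1)$, and $R(y)-R(y')$ has standard deviation $O(|y-y'|^\alpha)$ for a fixed $\alpha>0$, then $\mathrm E\sup|R|=O(1)$.

(e) (Gaussian correlation inequality.) For closed symmetric convex sets $E,E'$, we have $\Pr[f\in E\cap E']\ge\Pr[f\in E]\Pr[f\in E']$.

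(f) Condition on the transcript of an algorithm that has queried the set $\mathcal P$. Then $f=\mu+f_{\mathcal P}$, where $\mu$ is the posterior mean and $f_{\mathcal P}$ is a centered Gaussian process with Cameron–Martin space $\{v\in H:v|_{\mathcal P}=0\}$. By Anderson's inequality, for every continuous seminorm $N$, the probability that $N(f_{\mathcal P})>u$ is at most the prior probability that $N(f)>u$.

Let $h_k=2^{-k}$. A *cell of level $k$* is a closed dyadic subcube of $X$ of side $h_k$. The cells form a $2^d$-ary tree with root $X$. A *subtree* is a set of cells that is closed under taking parents.

Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ that equals $1$ on $[0,1]^d$ and vanishes outside $(-\frac12,\frac32)^d$. For a cell $Q=z+h[0,1]^d$, define
$$\varphi_Q(x)=h^\nu\varphi\big((x-z)/h\big),\qquad \xi_Q=W(\varphi_Q).$$
The *bump* $\varphi_Q$ equals $h^\nu$ on $Q$. It vanishes outside $2Q$, the open concentric cube of twice the side.

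**Fact 2.** *For every finite set $S$ of cells, $\|\sum_{Q\in S}\varphi_Q\|^2\le C_1|S|$.*

The *nodes* of an axis-parallel cube $Q\subseteq X$ are the $(\lceil s\rceil+1)^d$ points of the uniform grid in $Q$. Let $I_Qf$ be the tensor-product polynomial that interpolates $f$ at the nodes, and let $\mathrm{err}_Q(f)=\sup_Q|f-I_Qf|$.

**Fact 3.** *There is $C_2\ge1$ such that for every cube $Q\subseteq X$ of side $h$ and every $t\ge1$,*
$$\Pr\left[\mathrm{err}_Q(f)>C_2\sqrt t\,h^\nu\right]\le e^{-t}.$$
*Conditionally on any transcript in which the nodes of $Q$ have been queried, the same bound holds for $\sup_Q|f-\mu|$.*

Facts 2 and 3 are proved in Appendix A.

**Fact 4.** *With probability $p_1>0$, all maximizers of $f$ lie in $(\frac18,\frac58)^d$.*

*Proof.* Choose $R$ with $\Pr[\sup|f|\le R]\ge\frac12$. Shift this event by the multiple of $\varphi_{[1/4,1/2]^d}$ that has height $3R$, and apply Fact 1(b). ∎

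The cells that matter to us depend on $f$, so we need a bound on their coefficients $\xi_Q$ that holds for all subtrees at once. We use the union bound familiar from greedy lattice animals [8].

**Lemma 1.** *There is $C_3$ such that for all integers $m\geq 1$ and all $a\ge1$, with probability at least $1-e^{-am}$, every subtree $\mathcal S$ with at most $m$ cells satisfies $\sum_{Q\in\mathcal S}\max(\xi_Q,0)\le C_3\sqrt a\,m$.*

*Proof.* A subtree is described by listing the children of each of its cells in breadth-first order. Hence there are at most $2^{(2^d+1)m}$ subsets $S$ of such subtrees. For each one, $\sum_{Q\in S}\xi_Q$ is a centered Gaussian of variance at most $C_1m$, by Fact 2. It exceeds $C_3\sqrt a\,m$ with probability at most $\exp(-C_3^2am/(2C_1))$. Take $C_3$ large and apply a union bound. ∎

## 5. Proofs for Rough Priors

### 5.1 Upper Bound

Call a cell $Q$ of level $k$ *near-optimal* if $\max_Qf\ge M-h_k^\nu$. The near-optimal cells of level at most $K$ form a subtree $\mathcal T_K$. The main step is to show that it has $O(1)$ cells per level on average, with an exponential tail.

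**Lemma 2.** *For every $\nu>0$ and all $K,t\ge1$, $\Pr[|\mathcal T_K|\ge C(K+t)]\le e^{-t}$.*

The proof is a counting argument of Peierls type. If $\mathcal T_K$ is large, there are exponentially many subsets of it that we could raise by adding bumps. We show that the raised subset can almost be read off from the resulting function. The resulting events are then almost disjoint, which limits their total probability.

*Proof.* Fix an integer $J$ with $\sum_{i\ge1}2^{-iJ\nu}\le\frac18$. Divide the cells of level at most $K$ into $2^dJ$ classes, according to the level modulo $J$ and the parities of the cell's $d$ integer coordinates. Distinct cells $Q,Q'$ of the same class and level have disjoint $2Q$ and $2Q'$.

Fix a class $\mathcal C$. For $S\subseteq\mathcal C$, let $v_S=4\sum_{Q\in S}\varphi_Q$, and let $E_S$ be the set of functions for which all cells of $S$ are near-optimal.

**Claim 1.** *Every function $g$ belongs to at most $2^{K+1}$ of the sets $E_S+v_S$.*

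To prove the claim, let $g=f+v_S$ with $f\in E_S$. We recover $S$ from $g$ and the set of levels that occur in $S$. Let $k$ be the smallest such level, and put $h=h_k$ and $M=\max f$. The level-$k$ part of $v_S$ is at most $4h^\nu$ everywhere. It equals $4h^\nu$ on the level-$k$ cells of $S$, and it vanishes on the other level-$k$ cells of $\mathcal C$. The finer levels together contribute between $0$ and $h^\nu/2$. Therefore
$$M+3h^\nu\le\max g\le M+\tfrac92h^\nu.$$
A level-$k$ cell $Q\in\mathcal C$ has $\max_Qg\ge M+3h^\nu$ if $Q\in S$, and $\max_Qg\le M+h^\nu/2$ otherwise. So it belongs to $S$ exactly when $\max_Qg\ge\max g-2h^\nu$. We subtract the bumps of these cells from $g$ and repeat with the next level. Since there are at most $2^{K+1}$ sets of levels, the claim follows.

By Claim 1, Fact 1(b) and Fact 2,
$$2^{K+1}\ge\sum_{S\subseteq\mathcal C}\Pr[f\in E_S+v_S]\ge\mathrm E\sum_{S\subseteq\mathcal C\cap\mathcal T_K}\ \prod_{Q\in S}e^{-4\xi_Q-8C_1}=\mathrm E\prod_{Q\in\mathcal C\cap\mathcal T_K}\left(1+e^{-4\xi_Q-8C_1}\right).$$
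Let $Y_{\mathcal C}$ count the cells of $\mathcal C\cap\mathcal T_K$ with $\xi_Q\le2C_3$. Each of them contributes a factor of at least $e^c$, for a constant $c>0$, and the other factors are at least $1$. Thus $\mathrm Ee^{cY_{\mathcal C}}\le2^{K+1}$.

If $|\mathcal T_K|\ge m$, then $\mathcal T_K$ contains a subtree with exactly $m$ cells. On the event of Lemma 1 with $a=1$, at least half of them have $\xi_Q\le2C_3$. Some class then has $Y_{\mathcal C}\ge m/(2^{d+1}J)$. By Markov's inequality,
$$\Pr[|\mathcal T_K|\ge m]\le e^{-m}+2^dJ\cdot2^{K+1}e^{-cm/(2^{d+1}J)},$$
which is at most $e^{-t}$ for $m\ge C(K+t)$. ∎

*Proof of Theorem 1.* Put $\Lambda=2\ln(\ell/\delta)$ and $w_k=C_2\sqrt\Lambda\,h_k^\nu$. Let $K$ be the smallest integer with $2w_K\le\varepsilon$. Since $\Lambda\le4\ell$, we have $K=O(\ell)$.

The algorithm starts with the single active cell $X$. In round $k=0,\ldots,K$, the active cells have level $k$, and it does the following.

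1. It queries the nodes of every active cell and computes the posterior mean $\mu$.
2. It sets $u(Q)=\max_Q\mu$ for each active $Q$, and lets $u^*$ be the largest of these values.
3. It *keeps* the active cells with $u(Q)\ge u^*-2w_k$. Their children are the active cells of the next round.

After round $K$, it outputs a point of an active cell at which $\mu=u^*$. It aborts if a round would take it beyond $n=C\ell\Lambda^\beta$ queries, where $C$ is large and repeated queries are counted.

At most $n$ cells are examined. By Fact 3, each examined cell satisfies $\sup_Q|f-\mu|\le w_k$ in its round, except with total probability $ne^{-\Lambda}$. This is at most $\delta/2$ when $\delta_0$ is small. By Lemma 2, $|\mathcal T_K|=O(\ell)$ except with probability $\delta/2$. Assume that neither exception occurs.

Suppose that an active cell in round $k$ contains a maximizer of $f$. Then $|u^*-M|\le w_k$, and that cell has $u(Q)\ge M-w_k$, so it is kept. By induction, this is the case in every round. Consequently the output has regret at most $2w_K\le\varepsilon$, and every kept cell of level $k$ satisfies $\max_Qf\ge M-4w_k$.

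It remains to check the budget. Let $j$ be the smallest integer with $2^{j\nu}\ge4C_2\sqrt\Lambda$, so that $2^{jd}=O(\Lambda^\beta)$. For $k\geq j$ we have $4w_k\le h_{k-j}^\nu$. Hence the ancestor $j$ levels above a kept cell belongs to $\mathcal T_K$. There are at most $2^{jd}$ cells of level less than $j$. So at most $2^{jd}(|\mathcal T_K|+1)=O(\ell\Lambda^\beta)$ cells are kept in total. Each causes $O(1)$ queries, so the algorithm does not abort. ∎

### 5.2 Lower Bound

In all lower bounds, we require the algorithm to query its output, which costs at most one query. A run *succeeds* if its regret is at most $\varepsilon$.

**Definition 1.** A function $f$ is *$(K,A)$-flat* if there are cells $Q_0\supset Q_1\supset\cdots\supset Q_K$, with $Q_k$ of level $k$, such that
$$\min_{Q_k}f\ge M-Ah_k^\nu\tag{1}$$
for at least $K/2$ values of $k\in\{0,\ldots,K-1\}$.

The proof has two parts. First, a flat function offers many places to hide a higher peak. Second, when $\nu<2$, flat functions have constant probability.

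**Lemma 3.** *For every $\nu>0$ and $A,a\ge1$, there is $C_4$ with the following property. Let $K\geq1$, $\varepsilon\le h_K^\nu$ and $p\ge2e^{-aK}$. Consider an $(\varepsilon,\delta)$-correct algorithm, possibly with no fixed budget. Suppose that with probability at least $p$, the function is $(K,A)$-flat and the algorithm succeeds within $n$ queries. Then*
$$n\ge K\left[\left(\frac{\ln(pK/\delta)}{C_4}\right)^{\beta}-1\right]\qquad\text{whenever }pK\geq\delta.$$

*Proof.* Constants in this proof may depend on $A$ and $a$. We first fix the internal randomness of the algorithm. Let $j\geq0$ be the smallest integer with $2^{jd}>4n/K$, and put
$$b=j+3,\qquad B=(A+2)2^{b\nu}.$$
Then $b\le CB$ and $B^2\le C(1+n/K)^{1/\beta}$.

For a cell $P$ of level $k+b$, where $0\le k<K$, let $E_P$ be the set of functions $f$ such that

- the algorithm succeeds on $f$ and asks no query in $2P$, and
- $\min_Pf\ge M-Ah_k^\nu$.

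*Step 1: hiding a peak.* Let $f\in E_P$ and $g=f+B\varphi_P$. The added bump has height $(A+2)h_k^\nu$, so
$$M+2h_k^\nu\le\max g\le M+(A+2)h_k^\nu.$$
The algorithm has the same run on $g$ as on $f$, and $g(\hat x)=f(\hat x)\in[M-\varepsilon,M]$. Its regret on $g$ therefore lies between $2h_k^\nu$ and $(A+3)h_k^\nu$. In particular, it fails on $g$.

Given $g$, this regret determines $k$ up to $O(1)$ possibilities. Every maximizer of $g$ lies in $2P$, which leaves at most $2^d$ possibilities for $P$ once $k$ is known. So each function lies in $O(1)$ of the sets $E_P+B\varphi_P$. By Facts 1(b) and 2,
$$C\Pr[\text{failure}]\ge\sum_P\Pr[f\in E_P+B\varphi_P]\ge\mathrm E\sum_{P:\,f\in E_P}e^{-B\xi_P-C_1B^2/2}.\tag{2}$$
Averaging over the internal randomness preserves (2), and the left side becomes at most $C\delta$.

*Step 2: there are many hiding places.* Suppose that $f$ is flat and the algorithm succeeds within $n$ queries. Let $R_k$ be a child of $Q_k$ other than $Q_{k+1}$. The cells $R_k$ have disjoint interiors. Hence at least $K/4$ values of $k$ satisfy (1) and have at most $4n/K$ queries in the interior of $R_k$.

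For each such $k$, one of the $2^{jd}$ cells lying $j$ levels below $R_k$ has no query in its interior. Two levels further down, there is a cell $P_k$ with $2P_k$ contained in that interior. It has level $k+b$, and $f\in E_{P_k}$.

*Step 3: many of them are cheap.* The cells $Q_k$, together with the paths from $Q_k$ to $P_k$, form a subtree with at most $2bK$ cells. Apply Lemma 1 with $m=2bK$. Outside an event of probability $e^{-aK}\le p/2$, at most $K/8$ of the cells $P_k$ have $\xi_{P_k}>16C_3\sqrt a\,b$. So with probability at least $p/2$, the last sum in (2) has at least $K/8$ terms that are each at least $e^{-CB^2}$. This gives
$$\delta\ge pK\exp\left(-C_4(1+n/K)^{1/\beta}\right),$$
and the lemma follows by solving for $n$. ∎

The next lemma is proved in Appendix B.

**Lemma 4.** *If $\nu<2$, there are constants $A$ and $p_0>0$ such that for all large $K$, the function $f$ is $(K,A)$-flat with probability at least $p_0$.*

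*Proof of Theorem 2.* Let $\bar n$ be the expected number of queries, and take $K=\lfloor\log_2(1/\varepsilon)/\nu\rfloor$. By Markov's inequality, the algorithm asks more than $n=4\bar n/p_0$ queries with probability at most $p_0/4$. When $\delta_0$ is small, we have $\delta\le p_0/4$ and $K$ is large. So Lemma 3 applies with $p=p_0/2$ and $a=1$. It gives $\bar n=\Omega(\ell\log^\beta(\ell/\delta))$. ∎

## 6. Proofs for Smooth Priors

### 6.1 Upper Bound

To refine an estimate, we need to turn a bound on its regret into a bound on its distance to the maximizer. The next lemma does this, even for maximizers on the boundary. It is proved in Appendix C.

**Lemma 5.** *For every $\kappa>0$, with probability at least $1-C\kappa$, there is a maximizer $x^*$ such that*
$$f(x)\le M-\kappa|x-x^*|^2\qquad\text{for all }x\in X.\tag{3}$$

*Proof of Theorem 3.* Choose $\kappa=c\delta$ so that (3) fails with probability at most $\delta/3$. Put $\theta=(\nu+2)/4$, which lies strictly between $1$ and $\nu/2$. Define
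$$\eta_0=\delta^a,\qquad\eta_{t+1}=\eta_t^\theta,\qquad\rho_t=\sqrt{\eta_t/\kappa}.$$
If the constant $a$ is large enough, then $\sum_t\eta_t\le\delta/3$, and for all $t$ we have $2\rho_t\le1$ and
$$2C_2\sqrt{\ln(1/\eta_t)}\,(2\rho_t)^\nu\le\eta_{t+1}.\tag{4}$$
Indeed, (4) asks that $C\sqrt{\ln(1/\eta_t)}\,\eta_t^{(\nu-2)/4}\le\kappa^{\nu/2}$.

The algorithm first runs the algorithm of Theorem 1 with both parameters equal to $\eta_0$. This costs $O(\log^{1+\beta}(1/\delta))$ queries and returns a point $x_0$. Given $x_t$, it chooses a cube $Q\subseteq X$ of side $2\rho_t$ that contains all points of $X$ within distance $\rho_t$ of $x_t$. It queries the nodes of $Q$, and lets $x_{t+1}$ maximize the posterior mean over $Q$.

By Fact 3 and (4), $\sup_Q|f-\mu|\le\eta_{t+1}/2$ in step $t$, except with probability $\eta_t$. So with probability at least $1-\delta$, all these bounds hold, (3) holds, and $x_0$ has regret at most $\eta_0$. On this event, if $x_t$ has regret at most $\eta_t$, then $x^*\in Q$ by (3), and so $x_{t+1}$ has regret at most $\eta_{t+1}$. Since $\ln(1/\eta_t)\ge\theta^t$, we reach regret $\varepsilon$ after $O(\log\ell)$ steps of $O(1)$ queries each. ∎

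### 6.2 Lower Bound

We prove the two terms of Theorem 4 separately. Since the prior and the budget are fixed, we may assume that the algorithm is deterministic.

#### 6.2.1 The cost of confidence

For every smoothness, flatness costs at most a constant factor in probability per scale. We prove this in Appendix D.

**Lemma 6.** *For every $\nu>0$, there are constants $A$ and $a\ge\max(1,\nu)$ such that for all $K\ge1$, the function $f$ is $(K,A)$-flat with probability at least $e^{-aK}$.*

Take $K=\lfloor\ln(1/\delta)/(2a)\rfloor$. Then $h_K^\nu\ge e^{-aK}\ge\sqrt\delta\ge\varepsilon$. The algorithm faces a flat function and succeeds with probability at least $e^{-aK}-\delta\ge e^{-aK}/2$. Apply Lemma 3 with $p=e^{-aK}/2$, and with $a+2$ in place of $a$. As $pK/\delta\ge1/(2\sqrt\delta)$, we obtain $n=\Omega(\log^{1+\beta}(1/\delta))$.

#### 6.2.2 The cost of accuracy

Let $\nu>2$. We follow the induction of [15]: on a typical event, a diluted posterior prevents the queries from approaching the target faster than a fixed sequence $\lambda_t$.

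*The typical event.* The unit ball of $H$ is bounded in the Hölder space $C^{2,\alpha}(X)$ for some $\alpha>0$. By Kolmogorov's criterion, applied to the mean-square derivatives, $f$ is almost surely $C^2$ on $X$. Let $T$ be the event that (3) holds, that $x^*\in(\frac18,\frac58)^d$, and that the Hessian of $f$ has norm at most $L$ everywhere. By Fact 4 and Lemma 5, there are constants $\kappa,L$ for which $\Pr[T]\ge p_1/2$.

*The benchmark.* Let $\lambda_0\le1/16$ be a small constant, and put $\lambda_{t+1}=\lambda_t^\nu\le\lambda_t/16$. Let $F_t$ be the event that $T$ holds and each of the first $t$ queries is at distance more than $\lambda_t$ from $x^*$. In particular, $F_0=T$.

**Claim 2.** $\Pr[F_t\setminus F_{t+1}]\le C\lambda_t$, *where $C$ does not depend on $\lambda_0$.*

*Proof.* Write $y=q_{t+1}$. Let $U$ be the event that the ball of radius $\lambda_t/2$ around $y$ lies in $X$ and contains no earlier query. Both $y$ and $U$ are determined by the first $t$ answers. On $U$, let
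$$\Delta=f(y+\lambda_{t+1}e_1)-f(y),$$
where $e_1$ is the first coordinate vector.

On $F_t\setminus F_{t+1}$ we have $|y-x^*|\le\lambda_{t+1}$, so $U$ holds. Since $\nabla f(x^*)=0$, both values in $\Delta$ lie in $[M-2L\lambda_{t+1}^2,M]$. Hence $|\Delta|\le2L\lambda_{t+1}^2$.

Now condition on any first $t$ answers for which $U$ holds. Fix a smooth $\chi$, supported in the ball of radius $1/2$, with $\chi(x)=x_1$ for $|x|\le1/4$. The function $v(x)=\lambda_t^\nu\chi((x-y)/\lambda_t)$ vanishes at all earlier queries, and $\|v\|\le C$ by scaling. Its increment from $y$ to $y+\lambda_{t+1}e_1$ is $\lambda_t^{\nu-1}\lambda_{t+1}$. By Fact 1(a) and (f), $\Delta$ is conditionally Gaussian with standard deviation at least $c\lambda_t^{\nu-1}\lambda_{t+1}$. So $|\Delta|\le2L\lambda_{t+1}^2$ has conditional probability at most $C\lambda_{t+1}/\lambda_t^{\nu-1}=C\lambda_t$. ∎

*Proof of Theorem 4.* The first statement was proved in Section 6.2.1. For $\nu>2$, choose $\lambda_0$ so that $C\sum_t\lambda_t\le p_1/4$. By Claim 2, $\Pr[F_n]\ge p_1/4>\delta$. On $F_n$, the regret exceeds $\kappa\lambda_n^2=\kappa\lambda_0^{2\nu^n}$, by (3). This quantity must therefore be at most $\varepsilon$, which gives $n=\Omega(\log\ell)$. The larger of the two lower bounds is at least half their sum. ∎

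## 7. Conclusion and Future Work

We determined the optimal expected regret of noise-free Bayesian optimization for Brownian motion and for all Matérn priors, up to a constant in the exponent. At fixed confidence, the problem changes sharply at $\nu=2$. The common choices $\nu=3/2$ and $\nu=5/2$ lie on opposite sides of this threshold.

At $\nu=2$ itself, Theorems 1 and 4 match when $\delta$ is polynomially small in $\varepsilon$, but we do not know the complexity for constant $\delta$. Our constants also depend on $d$, and we have not tried to optimize them. Finally, it would be interesting to know whether a practical acquisition rule, such as expected improvement, attains the rate of Theorem 5.

## Appendix A. Proofs of Facts 2 and 3

*Proof of Fact 2.* Let $n_k$ be the number of level-$k$ cells in $S$, and let $v_k$ be the sum of their bumps, viewed as a function on $\mathbb R^d$. The supports of these bumps have bounded overlap. So for each integer $r$ with $0\le r\le\lceil2s\rceil$,
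$$\|v_k\|_{H^r(\mathbb R^d)}\le Ch_k^{s-r}\sqrt{n_k}.$$
Hölder's inequality on the Fourier side extends this to all real $r$ in the same range. For $j\le k$, Cauchy–Schwarz gives
$$|\langle v_j,v_k\rangle_{H^s}|\le\|v_j\|_{H^{2s}}\|v_k\|_{L^2}\le C2^{-(k-j)s}\sqrt{n_jn_k}.$$
Summing over $j,k$ and using $2\sqrt{n_jn_k}\le n_j+n_k$ gives $\|\sum_kv_k\|_{H^s}^2\le C|S|$. Restriction to $X$ is a bounded operator. ∎

*Proof of Fact 3.* Write $Q=z+h[0,1]^d$, and put $R_v(y)=h^{-\nu}(v-I_Qv)(z+hy)$ for $y\in[0,1]^d$. Let $\|v\|\le1$. By scaling, the function $y\mapsto h^{-\nu}v(z+hy)$ has Sobolev seminorm of order $s$ at most $C$. By the Bramble–Hilbert lemma, which also holds for fractional $s$ [10], it is within $H^s$-distance $C$ of a polynomial of degree less than $s$. Interpolation reproduces this polynomial, and $H^s$ embeds in the Hölder space $C^\alpha$ for $\alpha=\min(\nu,1)/2$. Hence $\|R_v\|_{C^\alpha}\le C$.

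Fact 1(a) and (d) now give $\mathrm E\sup|R_f|\le C$, and Fact 1(c) gives the tail bound. If $\mathcal P$ contains the nodes of $Q$, then $I_Qf_{\mathcal P}=0$. So $\sup_Q|f-\mu|=\mathrm{err}_Q(f_{\mathcal P})$, and the conditional bound follows from Fact 1(f). ∎

## Appendix B. Proof of Lemma 4

For a cell $Q$ of level $k$, define the seminorm
$$D_Q(f)=h_k^{-\nu}\sup|f(x+u)+f(x-u)-2f(x)|,$$
where the supremum is over $x\in Q$ and $|u|_\infty\le h_k$ with $x\pm u\in X$. Put $\gamma=\min(\nu,2-\nu)>0$.

Extend $v\in H$ to $\mathbb R^d$ with comparable $H^s$ norm. Split its Fourier transform into the piece $|\omega|\le1$, numbered $j=0$, and the pieces $2^{j-1}<|\omega|\le2^j$. If $a_j$ is the $H^s$ norm of piece $j$, then $\sum_ja_j^2\le C\|v\|^2$. By Cauchy–Schwarz, the integral of $|\hat v|$ over piece $j$ is at most $C2^{-j\nu}a_j$.

The second difference of $v$ is the integral of $\hat v$ against $e^{i\omega\cdot x}(2\cos(\omega\cdot u)-2)$. On piece $j$, this multiplier has modulus at most $C\min(1,4^{j-k})$. Therefore
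$$D_Q(v)\le C\sum_j2^{-\gamma|j-k|}a_j.\tag{5}$$

If $(x,u)$ moves by at most $rh_k$, the multiplier changes by at most
$$C\min\left(1,4^{j-k},r2^{j-k}\right)\le C\min\left(1,4^{j-k}\right)^{1-\gamma/2}\left(r2^{j-k}\right)^{\gamma/2}.$$
So the second difference, divided by $h_k^\nu$, changes by at most $Cr^{\gamma/2}\sum_j2^{-\gamma|j-k|/2}a_j\le Cr^{\gamma/2}\|v\|$. By Fact 1(a) and (d), $\mathrm ED_Q(f)\le C$.

Now fix a chain $Q_0\supset\cdots\supset Q_K$, and let $N=\sum_{k<K}D_{Q_k}$. Then $\mathrm EN(f)\le CK$. By (5) and Young's inequality, $\sum_kD_{Q_k}(v)^2\le C\|v\|^2$, so $N(v)\le C\sqrt K\|v\|$. Apply Fact 1(c) and a union bound over the $2^{dK}$ chains. For a large constant $A$, with probability at least $1-e^{-K}$, every chain has $N(f)\le AK/4$.

Suppose that this event and the event of Fact 4 both hold. Take a chain of cells containing a maximizer $x^*$. If $k\ge3$ and $x^*+u\in Q_k$, then $x^*-u\in X$, and
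$$M-f(x^*+u)\le2M-f(x^*+u)-f(x^*-u)\le D_{Q_k}(f)\,h_k^\nu.$$
At most $K/4$ values of $k$ have $D_{Q_k}(f)>A$. So for $K\geq12$, (1) holds for at least $3K/4-3\ge K/2$ values. The lemma follows with $p_0=p_1/2$. ∎

## Appendix C. Proof of Lemma 5

We use the classical device of tilting by a linear function. The linear functions form a $d$-dimensional subspace of $H$. Projecting onto it, we can write $f(x)=g(x)+\langle Z,x\rangle$, where $Z$ is a non-degenerate Gaussian vector independent of $g$. The function
$$\Psi(z)=\max_{x\in X}\big(g(x)+\langle z,x\rangle\big)$$
is convex, $\Psi(Z)=M$, and every maximizer $x^*$ of $f$ is a subgradient of $\Psi$ at $Z$.

Condition on $g$ and on all coordinates of $Z$ except $Z_i$. Let $\psi$ be $\Psi$ as a function of the remaining coordinate. Its slopes lie in $[0,1]$, so $\psi''$ is a nonnegative measure of mass at most $1$. Let $L>0$. By the Hardy–Littlewood maximal inequality, all $t$ outside a set of Lebesgue measure $C/L$ satisfy $\psi''([t-u,t+u])\le Lu$ for every $u>0$. At such $t$, the function $\psi$ is differentiable, and $\psi(t+u)\le\psi(t)+\psi'(t)u+Lu^2$ for all real $u$.

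The conditional density of $Z_i$ is bounded by a constant. So with probability at least $1-C/L$,
$$\Psi(Z+ue_i)\le M+ux_i^*+Lu^2\qquad\text{for all }i\text{ and all }u\in\mathbb R.$$
For a vector $z$, the point $Z+z$ is the average of the $d$ points $Z+dz_ie_i$. By convexity, for every $x\in X$,
$$f(x)+\langle z,x\rangle\le\Psi(Z+z)\le M+\langle z,x^*\rangle+dL|z|^2.$$
Choosing $z=(x-x^*)/(2dL)$ gives $f(x)\le M-|x-x^*|^2/(4dL)$. Take $L=1/(4d\kappa)$. ∎

## Appendix D. Proof of Lemma 6

Let $Q_k=[0,h_k]^d$. We first make $f$ small near the origin at every scale, by a covering argument of the kind used for small ball probabilities [13]. We then add bumps to put the maximum there.

*Making $f$ small.* Let $Y_k(f)$ be the vector of values of $h_k^{-\nu}f$ at the nodes of $Q_k$. Choose $R$ with $\Pr[|Y_0|_\infty\le R]\ge\frac12$. Let $E$ be the event that $|Y_0|_\infty\le R$ and that $\mathrm{err}_{Q_k}(f)\le C_2h_k^\nu$ for all $k\le K$. By Fact 3 and Fact 1(e), $\Pr[E]\ge2^{-K-2}$.

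On $E$, evaluating $I_{Q_k}f$ at the nodes of $Q_{k+1}$ shows that $Y_{k+1}=\Gamma Y_k+O(1)$, where the matrix $\Gamma$ does not depend on $k$. So once the coordinatewise integer part $\lfloor Y_k\rfloor$ is given, $\lfloor Y_{k+1}\rfloor$ has $O(1)$ possible values. The sequence $(\lfloor Y_k\rfloor)_{k\le K}$ therefore takes at most $C^{K+1}$ values on $E$. Hence it is constant on some event $E'\subseteq E$ of probability at least $e^{-CK}$.

Let $f',f''$ be independent copies of $f$. With probability at least $e^{-2CK}$, both lie in $E'$. In that case $(f'-f'')/\sqrt2$ has $|Y_k|_\infty\le1$ and $\mathrm{err}_{Q_k}\le\sqrt2C_2h_k^\nu$ for all $k\le K$. This function has the same law as $f$. So for a constant $C_5$, the symmetric set
$$S=\left\{f:\ \sup_{Q_k}|f|\le C_5h_k^\nu\text{ for all }k\le K\right\}$$
has probability at least $e^{-2CK}$.

*Adding a peak.* Let $B=4^\nu C_5$ and $v=B\sum_{k=0}^K\varphi_{Q_k}$. By Fact 2 and Fact 1(b), $\Pr[f\in S+v]\ge e^{-aK}$ for a large constant $a$. We check that $g=f+v$ is flat for every $f\in S$.

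Each bump in $v$ attains its maximum at the origin. If $x\in Q_k\setminus Q_{k+1}$ and $k\le K-2$, then $\varphi_{Q_{k+2}}(x)=0$, so
$$g(x)\le C_5h_k^\nu+v(0)-Bh_{k+2}^\nu=v(0).$$
On $Q_{K-1}$ we have $g\le v(0)+C_5h_{K-1}^\nu$, so this number bounds $\max g$. On the other hand, the bumps of level at most $k$ are constant on $Q_k$, so
$$\min_{Q_k}g\ge v(0)-C_5h_k^\nu-B\sum_{i>k}h_i^\nu.$$
Thus $g$ satisfies (1) for every $k<K$, with $A=2C_5+B/(2^\nu-1)$. ∎
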